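\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cc}[theorem]{The Crucial Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\Col}{\operatorname{Col}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}

\title{Forgetful players in the countable-finite game}
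\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{countable-finite game, tactics, coherent families, supercompact
cardinals, forcing}
\subjclass[2020]{Primary 03E35; Secondary 03E05, 03E55, 91A44}

\begin{abstract}
Scheepers asked whether the second player can win the countable-finite game
on every set while remembering only the last two moves of her opponent.
Koszmider showed that she can on sets of size below $\aleph_\omega$, and
consistently on all sets. From a supercompact cardinal with infinitely many
measurable cardinals above it, we obtain a model in which she cannot on
$\aleph_\omega$. In this model no fixed number of remembered moves is enough,
even with finitely many additional memory states. So the statement is
independent of ZFC, relative to these cardinals, and $\aleph_\omega$ is the
least cardinal at which it can fail. The proof turns a strategy into a system
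of deadlines, like those in the game of Shelah's logic $\mathbb L^1_\kappa$,
and shows that no such system exists.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction for non-specialists

\noindent \S1 \quad Introduction and preliminaries

[The problem, the result, and the sources of the proof.]

\noindent \S2 \quad Schedules

[A winning strategy of bounded memory gives a system of ordinal deadlines.]

\noindent \S3 \quad Destroying all schedules

[Under a large cardinal hypothesis, some small collapse leaves no such system.]

\noindent \S4 \quad The failure at $\aleph_\omega$ is sharp

[We build the model, and show that a round counter would let the second
player win.]

\section{Introduction for non-specialists}

A reader who knows the game can start with \S1.

Fix an infinite set $S$. Two players, ONE and TWO, play a round for each
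natural number.
\begin{enumerate}
\item[$\boxplus_1$] The \emph{countable-finite game} on $S$:
\begin{enumerate}
\item[(a)] in round $i$, ONE names a countable set $O_i\subseteq S$, which
must properly include $O_{i-1}$ if $i>0$;
\item[(b)] TWO answers with a finite set $T_i\subseteq S$;
\item[(c)] TWO wins iff $\bigcup_i O_i\subseteq\bigcup_i T_i$.
\end{enumerate}
\end{enumerate}
Think of the points as debts. ONE may present infinitely many at a time, and
TWO can pay only finitely many in a round. If she keeps records, she wins
easily. She enumerates each $O_l$ when it appears, and in round $i$ she pays
the first $i$ members of each of $O_0,\dots,O_i$.

The problem concerns a debtor who keeps no records.
\begin{enumerate}
\item[$\boxplus_2$] A \emph{$k$-tactic} is a strategy for TWO in which $T_i$
depends only on the last $k$ sets named by ONE.
\end{enumerate}
Such a player is not told the number of the round, or what she has already
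paid. Still, on $S=\mathbb N$ she has a winning $2$-tactic: she pays every
number up to $\min(O_i\setminus O_{i-1})$. These minima are distinct, so they
are unbounded.

With more work she can do the same on sets of size $\aleph_1,\aleph_2,\dots$,
and it is consistent with the usual axioms of set theory, ZFC, that she can do
it on every set. We show that ZFC does not prove this, provided that certain
large cardinals are consistent. The failure can occur at the first size not on
the list, $\aleph_\omega$.

The difficulty is that we must defeat every tactic, however it was designed.
We do so in two steps.
\begin{enumerate}
\item[$\boxplus_3$]
\begin{enumerate}
\item[(a)] Any winning tactic implicitly gives each outstanding debt a
deadline, an ordinal measuring how long payment can still be put off.
\item[(b)] In a suitable model of set theory, deadlines cannot be assigned
consistently to all countable subsets of $\aleph_\omega$.
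\end{enumerate}
\end{enumerate}

\section{Introduction and preliminaries}

\subsection{Aims}

The following problem goes back to Scheepers \cite{Sch91}.

\begin{problem}\label{problem}
Does TWO have a winning $2$-tactic in the countable-finite game on every
infinite set? Does she at least have a winning $k$-tactic for some $k$?
\end{problem}

Scheepers proved that a winning $k$-tactic, for any $k$, yields a winning
$3$-tactic. The main positive results are due to Koszmider \cite{Ko93}. Using
coherent families of finite-to-one functions, he obtained winning $2$-tactics
on every $\aleph_n$ in ZFC, and consistently on every set; see
Fact~\ref{kosz}. This left $\aleph_\omega$ as the first undecided case. Clontz
and Dow \cite{CD18} studied these families further, together with strategies
that also know the number of the round.

The game is a basic case of the covering games of Bartoszy\'nski, Just and
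Scheepers \cite{BJS93}, which are connected with Telg\'arsky's conjecture on
tactics in the Banach--Mazur game. For that game, Brian, Dow, Milovich and
Yengulalp \cite{BDMY21} found a combinatorial principle which produces
$2$-tactics. Brian, Dow and Shelah \cite{BDS22} showed that their principle
can fail, using Chang's conjecture for $\aleph_\omega$.

Refuting a sufficient condition of this kind does not rule out tactics built
in some other way. As far as we know, no model has been found before in which
TWO lacks a winning $2$-tactic in the countable-finite game.

\subsection{What is achieved}

We give a consistent negative answer to both parts of Problem~\ref{problem}.
A strategy of \emph{bounded memory} may use the last $k$ moves of ONE and one
of finitely many internal states; see Definition~\ref{memory}.

\begin{theorem}\label{main}
Assume that there is a supercompact cardinal with infinitely many measurable
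cardinals above it. Then in some forcing extension TWO has no winning strategy
of bounded memory on any set of cardinality at least $\aleph_\omega$. In
particular she has no winning $k$-tactic on $\aleph_\omega$, for any $k$.
\end{theorem}

In relation to the earlier results:
\begin{enumerate}
\item[$\circledast$]
\begin{enumerate}
\item[(A)] with Koszmider's theorem, this makes both parts of
Problem~\ref{problem} independent of ZFC, relative to the large cardinals;
\item[(B)] the cardinal is optimal, since TWO has a winning $2$-tactic on
every smaller infinite set;
\item[(C)] the finiteness of the memory is needed, since a round counter lets
her win on $\aleph_\omega$ in ZFC (Claim~\ref{counter}).
\end{enumerate}
\end{enumerate}

\subsection{Why deadlines?}

Deadlines also appear in Shelah's paper on the logic $\mathbb L^1_\kappa$
\cite{Sh12}, which does not discuss the countable-finite game. In his variant
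of the Ehrenfeucht--Fra\"{\i}ss\'e game, the defender need not match a
challenged set at once. She gives each element a natural number, the round by
which it has to be matched. He calls this rescheduling debts.
V\"a\"an\"anen and Veli\v{c}kovi\'c \cite{VV24} allow ordinal heights, which
go down as the play proceeds. Our schedules are systems of such heights which
depend on the current set alone.

Our last step resembles Shelah's way of defeating a defender who postpones, in the
theorem on infinite products that ends \cite[\S4]{Sh12}. There the challenge is
spread over infinitely many coordinates. However it is split into countably
many pieces, one piece remains large on some coordinate, and this produces a
descending sequence of ordinals. Here too the challenge is spread over
$\omega$ coordinates. The finitely many exceptions allowed to a schedule miss
some coordinate, and on that coordinate we go below a bound which was chosen
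to be minimal.

Several ingredients are known. Collapsing a singular cardinal to $\omega$ in
order to get reflection at $\aleph_\omega$ goes back to Levinski, Magidor and
Shelah \cite{LMS90}. We find the cardinal to be collapsed by assuming that
every candidate fails and then applying an elementary embedding, as Neeman
\cite{Ne14} and Hayut \cite{Ha17} do. The ideals we use are due to Laver and to
Galvin, Jech and Magidor \cite{GJM78}. The new step is Claim~\ref{crucial},
which handles deadlines that are arbitrary ordinals.

\subsection{Directions not followed}

We do not determine the consistency strength of the conclusion of
Theorem~\ref{main}. We also do not decide Telg\'arsky's conjecture. In the
Banach--Mazur game a player can often code a counter into her moves, and
Claim~\ref{counter} shows that this changes the situation.

\subsection{Preliminaries}

\begin{notation}
1) $[S]^{\aleph_0}$ is the set of countably infinite subsets of $S$.
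``Almost all'' means all but finitely many.

\noindent
2) In forcing, $q\le p$ means that $q$ is stronger than $p$. A forcing is
\emph{$\theta^+$-closed} if decreasing sequences of length at most $\theta$
have lower bounds.

\noindent
3) $\Col(\omega,\mu)$ is the set of finite sequences from $\mu$, ordered by
reverse extension. $\Col(\theta^+,\kappa)$ is the set of partial functions from
$\theta^+$ to $\kappa$ of size at most $\theta$, ordered by reverse inclusion.
$\Col(\theta^+,{<}\delta)$ is the L\'evy collapse making $\delta$ the successor
of $\theta^+$.
\end{notation}

\begin{definition}\label{memory}
A strategy for TWO has \emph{bounded memory} if it is given by a number
$k\ge1$, a finite set $Q$ of states, an initial state, and a function of the
following kind. The function receives the current state and the last $k$ moves
of ONE (all his moves, if there are fewer). It returns the answer of TWO and
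the next state.

A $k$-tactic is the case $|Q|=1$.
\end{definition}

\begin{definition}
A \emph{coherent family} on $S$ consists of finite-to-one functions
$f_A:A\to\omega$, for countable $A\subseteq S$, such that $f_A(x)=f_B(x)$ for
almost all $x\in A\cap B$.
\end{definition}

\begin{fact}[Koszmider \cite{Ko93}]\label{kosz}
1) If there is a coherent family on $S$, then TWO has a winning $2$-tactic
on $S$.

\noindent
2) For every $n<\omega$ there is a coherent family on $\omega_n$.

\noindent
3) It is consistent with ZFC that every set carries a coherent family.
\end{fact}

\begin{fact}[Laver \cite{La78}]\label{laver}
If $\kappa$ is supercompact, then after some forcing of size $\kappa$ it is
supercompact and remains so in every further $\kappa$-directed closed
extension.
\end{fact}

\begin{definition}\label{pair}
Let $\theta<\delta$ be infinite cardinals. A \emph{$\theta$-closed pair} on
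$\delta$ is a pair $(I,\cD)$ such that:
\begin{enumerate}
\item[(a)] $I$ is a proper $\delta$-complete ideal on $\delta$ containing all
singletons; subsets of $\delta$ outside $I$ are called \emph{positive};
\item[(b)] $\cD$ is a family of positive sets, and every positive set includes
a member of $\cD$;
\item[(c)] the intersection of any $\subseteq$-decreasing sequence of length at
most $\theta$ from $\cD$ includes a member of $\cD$.
\end{enumerate}
\end{definition}

\begin{fact}[Laver; Galvin, Jech and Magidor \cite{GJM78}; see also
\cite{Fo10}]\label{ideal}
Let $\delta$ be measurable and let $\theta<\delta$ be an infinite cardinal.
Then $\Col(\theta^+,{<}\delta)$ forces that there is an ideal $I$ as in
\ref{pair}(a) such that $\mathcal P(\delta)/I$ has a dense $\theta^+$-closed
set of nonzero elements.
\end{fact}

Such an ideal gives a $\theta$-closed pair. Let $\cD$ consist of all
representatives of members of the dense set. Clause (c) holds because a lower
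bound modulo $I$ becomes a true lower bound after removing at most $\theta$
sets in $I$.

\section{Schedules}

\begin{definition}\label{schedule}
A \emph{schedule} on an uncountable set $S$ is a pair of functions
$A\mapsto A^+$ and $A\mapsto h_A$, defined on $[S]^{\aleph_0}$, such that:
\begin{enumerate}
\item[(a)] $A\subseteq A^+\in[S]^{\aleph_0}$;
\item[(b)] $h_A$ is a function from $A$ to the ordinals;
\item[(c)] if $A^+\subseteq B\in[S]^{\aleph_0}$, then $h_B(x)<h_A(x)$ for
almost all $x\in A$.
\end{enumerate}
\end{definition}

\begin{discussion}
The ordinal $h_A(x)$ is the deadline of the debt $x$ when the outstanding
debts are $A$. When ONE passes to a sufficiently larger set $B$, almost every
deadline comes closer. The finitely many exceptions are the debts that TWO has
to pay now. Since ordinals cannot decrease forever, along a sequence of such
steps every debt is eventually an exception.
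\end{discussion}

\begin{claim}\label{convert}
If $S$ is uncountable and TWO has a winning strategy of bounded memory on $S$,
then there is a schedule on $S$.
\end{claim}

\begin{proof}
Fix such a strategy, with $k$ and $Q$ as in Definition~\ref{memory}. For each
$A\in[S]^{\aleph_0}$ choose countable subsets of $S$
\[
A=A^0\subsetneq A^1\subsetneq\dots\subsetneq A^k=A^+ ,
\]
and call $\langle A^0,\dots,A^{k-1}\rangle$ the \emph{block} of $A$. A
\emph{block play} is a finite initial segment of a play in which TWO follows
her strategy and ONE plays the blocks of $A_0,\dots,A_l$ in turn, where
$A_i^+\subseteq A_{i+1}$ for $i<l$. These moves of ONE are legal.

Suppose that a block play ends with the block of $A$ and in state $m$, and that
ONE continues with the block of some $B\supseteq A^+$. A block has $k$ moves.
Hence the next $k$ answers of TWO, and her state after them, depend only on
$(A,m,B)$. Let $D(A,m,B)$ be the union of these answers, a finite set, and let
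$m'(A,m,B)$ be the state.

Fix $x\in S$. Let $P_x$ be the set of pairs $(A,m)$ such that $x\in A$ and some
block play, in which TWO has not paid $x$, ends with the block of $A$ and in
state $m$. For $(A,m)\in P_x$ put
\[
(B,m')\prec_x(A,m)\quad\text{iff}\quad
A^+\subseteq B,\ \ x\notin D(A,m,B),\ \ m'=m'(A,m,B).
\]
Note that in this case $(B,m')\in P_x$.
\begin{enumerate}
\item[$(*)$] The relation $\prec_x$ is well founded on $P_x$.
\end{enumerate}
[Why? Given an infinite descending sequence, take a block play witnessing that
its first term is in $P_x$. Continue it with the blocks of the later terms. In
the resulting play ONE names $x$ and TWO never pays it, although she follows a
winning strategy.]

For $x\in A$, let $h_A(x)$ be the least $\prec_x$-rank of a pair
$(A,m)\in P_x$, or $0$ if there is no such pair.

To check \ref{schedule}(c), let $A^+\subseteq B$. Discard the points paid in
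the play consisting of the block of $A$ alone. Discard also the points of
$D(A,m,B)$, for each $m\in Q$ for which this set is defined. As $Q$ is finite,
we have discarded finitely many points. For any other $x\in A$ there is a pair
$(A,m)\in P_x$ of rank $h_A(x)$, and $(B,m'(A,m,B))\prec_x(A,m)$. So
$h_B(x)<h_A(x)$.
\end{proof}

The next claim lets one countable set meet many demands at the same time.

\begin{definition}
1) A set $\cF$ of ordinal-valued functions on a set $Y$ is \emph{aligned} if,
for all $f,g\in\cF$ and $x,y\in Y$, we have
$f(x)\le g(x)\Leftrightarrow f(y)\le g(y)$.

\noindent
2) Fix a schedule on $S$, and let $f$ be an ordinal-valued function on
$Y\in[S]^{\aleph_0}$. A set $C\in[S]^{\aleph_0}$ \emph{beats} $f$ if
$Y\subseteq C$ and $h_C(x)<f(x)$ for almost all $x\in Y$.
\end{definition}

\begin{claim}\label{best}
Fix a schedule on $S$. For $n<\omega$ let $Y_n\in[S]^{\aleph_0}$, and let
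$\cF_n$ be an aligned set of functions on $Y_n$. Then there is
$A\in[S]^{\aleph_0}$ such that:
\begin{enumerate}
\item[(a)] $Y_n\subseteq A$ for every $n$;
\item[(b)] if $f\in\bigcup_n\cF_n$ is beaten by some set, then $A$ beats $f$.
\end{enumerate}
\end{claim}

\begin{proof}
If no member of $\cF_n$ is beaten by any set, let $C_n=Y_n$. Otherwise, among
the members that are beaten, choose $f_n$ with the least value at some fixed
point of $Y_n$, and let $C_n$ beat $f_n$. By alignment, $f_n\le f$ everywhere
on $Y_n$ for every beaten $f\in\cF_n$.

Let $A=\bigcup_nC_n^+$. If $f\in\cF_n$ is beaten, then by \ref{schedule}(c), for
almost all $x\in Y_n$ we have
\[
h_A(x)<h_{C_n}(x)<f_n(x)\le f(x).\qedhere
\]
\end{proof}

\section{Destroying all schedules}

\begin{hypothesis}\label{hyp}
Throughout this section:
\begin{enumerate}
\item[(a)] $\kappa=\kappa_{-1}<\kappa_0<\kappa_1<\cdots$ are regular cardinals,
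$\lambda=\sup_n\kappa_n$, and $2^{\kappa_{n-1}}<\kappa_n$ for every $n<\omega$;
\item[(b)] $(I_n,\cD_n)$ is a $\kappa_{n-1}$-closed pair on $\kappa_n$, for
every $n<\omega$;
\item[(c)] $j:V\to N$ is an elementary embedding into a transitive class, with
critical point $\kappa$, such that $j(\kappa)>\lambda$ and $N$ is closed under
$\lambda$-sequences.
\end{enumerate}
\end{hypothesis}

The letter $\mu$ always ranges over the infinite cardinals below $\kappa$. Put
\[
\bbR_\mu=\Col(\omega,\mu)\times\Col(\mu^+,\kappa).
\]
As $\kappa$ is inaccessible, $|\bbR_\mu|=\kappa$.

\begin{theorem}\label{destroy}
For some $\mu$, some condition in $\bbR_\mu$ forces that there is no schedule
on $\lambda$.
\end{theorem}

We prove this by contradiction, through the following claims.

\begin{convention}\label{conv}
1) Assume that Theorem~\ref{destroy} fails. For each $\mu$ fix an
$\bbR_\mu$-name for a schedule on $\lambda$, with deadline function
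$\dot h^\mu$. Fix an ordinal $\gamma$ such that, for every $\mu$, all the
deadlines are forced to be below $\gamma$.

\noindent
2) For a sequence $\bar u=\langle u^\mu\rangle_\mu$ in $V$, write
$u^*=j(\bar u)(\lambda)$. This makes sense because $\lambda$ is an infinite
cardinal of $N$ below $j(\kappa)$. In particular $\bbR^*=\bbP\times\bbS$, where
\[
\bbP=\Col(\omega,\lambda),\qquad \bbS=\Col(\lambda^+,j(\kappa))^N .
\]
By \ref{hyp}(c), $\bbS$ is $\lambda^+$-closed in $V$. Let
$\bbP_n=\Col(\omega,\kappa_{n-1})$. These sets increase with $n$, their union
is $\bbP$, and $|\bbP_n|=\kappa_{n-1}$.

\noindent
3) A \emph{uniform name} is an $\bbR^*$-name of the form $\dot u^*$, where each
$\dot u^\mu$ is an $\bbR_\mu$-name. It is a \emph{uniform ordinal} if each
$\dot u^\mu$ is forced to be an ordinal $\le\gamma$.

\noindent
4) We will use elementarity in the following form. If every $\bbR_\mu$ forces
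$\varphi(\dot u^\mu,\dot v^\mu,\dots)$, then $\bbR^*$ forces
$\varphi(\dot u^*,\dot v^*,\dots)$ over $N$. If $\dot u^\mu=\check x$ for all
$\mu$, then $\dot u^*$ is the canonical name for $j(x)$.

\noindent
5) So the names in (1) give a uniform name for a schedule on $j(\lambda)$. In
statements forced over $N$, the symbols $h$ and ${}^+$ refer to this schedule.
\end{convention}

First we find one countable set which lies above all the uniformly named ones.

\begin{claim}\label{B}
There is an $\bbR^*$-name $\dot B\in N$ such that the following are forced
over $N$:
\begin{enumerate}
\item[(a)] $\dot B\in[j(\lambda)]^{\aleph_0}$ and $j[\lambda]\subseteq\dot B$;
\item[(b)] $\dot C^*\subseteq\dot B$, whenever each $\dot C^\mu$ names a
countable subset of $\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $m<\omega$. An $\bbR_\mu$-name for an ordinal below $\kappa_m$ is
determined, up to forced equality, by the partial function that sends a
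condition to the value it decides. So, up to forced equality, there are at most
$\kappa_m^\kappa\le2^{\kappa_m}<\lambda$ sequences
$\langle\dot\xi^\mu\rangle_\mu$ of such names.

Choose representatives for all $m$, and let $\Xi$ be the set of the resulting
uniform names $\dot\xi^*$. Then $|\Xi|\le\lambda$. By \ref{hyp}(c), $\Xi$ and
an enumeration of it of length $\lambda$ belong to $N$. Let $\dot B$ name the
set of values of the members of $\Xi$. It is forced to be countable because
$\bbP$ collapses $\lambda$. The constant sequences show that it includes
$j[\lambda]$.

For (b), choose names $\dot\xi^\mu_{m,i}$, for $i<\omega$, which enumerate
$(\dot C^\mu\cap\kappa_m)\cup\{0\}$. By elementarity, every member of
$\dot C^*$ is forced to be the value of some $\dot\xi^*_{m,i}$.
\end{proof}

The name $\dot B$ need not be uniform. We now approximate its deadlines from
above by uniform ordinals.

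\begin{convention}\label{H}
Let $H\subseteq\bbS$ be generic over $V$. We work in $V[H]$, and will reach the
contradiction there.

No new $\lambda$-sequences of members of $V$ have been added. So clauses (a)
and (b) of \ref{hyp} still hold, and any family of at most $\lambda$ objects
which we choose from $V$ belongs to $V$.

For $q\in\bbP$, the notation $q\Vdash\varphi$ now means that $(q,s)$ forces
$\varphi$ over $N$ for some $s\in H$. By the product lemma, this is the forcing
relation of $\bbP$ over $N[H]$.
\end{convention}

\begin{definition}\label{b}
For $q\in\bbP$ and $x<\lambda$, let $b(q,x)$ be the least ordinal $\beta$ such
that, for some uniform ordinal $\dot\beta^*$,
\[
q\Vdash\ h_{\dot B}(j(x))<\dot\beta^*=\check\beta .
\]
It exists, since $j(\gamma)$ is such an ordinal.
\end{definition}

\begin{claim}\label{stable}
For each $n<\omega$ there are an $I_n$-positive set
$X_n\subseteq\kappa_n\setminus\kappa_{n-1}$ and conditions $q_{n,p}\le p$, for
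$p\in\bbP_n$, such that for every $p\in\bbP_n$ and every $r\le q_{n,p}$,
\[
W(n,p,r):=\{x\in X_n: b(r,x)<b(q_{n,p},x)\}\in I_n .
\]
\end{claim}

\begin{proof}
Call a pair $(q,X)\in\bbP\times\cD_n$ \emph{stable} if
$\{x\in X:b(r,x)<b(q,x)\}\in I_n$ for every $r\le q$. A stable pair remains
stable when $X$ is replaced by a subset in $\cD_n$.
\begin{enumerate}
\item[$(*)$] For every $p\in\bbP$ and $X\in\cD_n$ there is a stable pair
$(q,X')$ with $q\le p$ and $X'\subseteq X$.
\end{enumerate}
[Why? Suppose not. Starting from $(r_0,Z_0)=(p,X)$, choose $r_{i+1}\le r_i$ and
$Z_{i+1}\subseteq Z_i$ in $\cD_n$ such that $b(r_{i+1},x)<b(r_i,x)$ for all
$x\in Z_{i+1}$. By \ref{pair}(c) there is $x\in\bigcap_iZ_i$. Then
$\langle b(r_i,x):i<\omega\rangle$ is a strictly decreasing sequence of
ordinals.]

List $\bbP_n$ in order type $\kappa_{n-1}$. Start with a member of $\cD_n$
disjoint from $\kappa_{n-1}$, and apply $(*)$ to each $p\in\bbP_n$ in turn,
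shrinking the set each time. At limit steps, and at the end, use
\ref{pair}(c).
\end{proof}

There are $\lambda$ conditions $r$, so we cannot remove all the sets $W(n,p,r)$
from $X_n$. We do not have to. Only $2^\kappa$ sets of conditions have the form
$E^*$, and one condition from each will be enough.

\begin{cc}\label{crucial}
There are countably infinite sets $Y_n\subseteq X_n$ and, for $p\in\bbP_n$ and
$x\in Y_n$, uniform ordinals $\dot t^*_{n,p,x}$, given by sequences
$\langle\dot t^\mu_{n,p,x}\rangle_\mu$, such that:
\begin{enumerate}
\item[(a)] for all $n$ and $\mu$, it is forced by $\bbR_\mu$ that the functions
$\langle\dot t^\mu_{n,p,x}:x\in Y_n\rangle$, for $p\in\bbP_n$, form an aligned
set;
\item[(b)] $q_{n,p}\Vdash h_{\dot B}(j(x))<\dot t^*_{n,p,x}$;
\item[(c)] if $\dot\beta^*$ is a uniform ordinal and
$q_{n,p}\Vdash h_{\dot B}(j(x))<\dot\beta^*$, then
$q_{n,p}\Vdash\dot t^*_{n,p,x}\le\dot\beta^*$.
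\end{enumerate}
\end{cc}

\begin{proof}
Fix $n$. For $p\in\bbP_n$ and $x\in X_n$, use Definition~\ref{b} to choose
$\langle\dot t^\mu_{n,p,x}\rangle_\mu$ such that
\begin{enumerate}
\item[$(*)_1$] $q_{n,p}\Vdash h_{\dot B}(j(x))<\dot t^*_{n,p,x}=b(q_{n,p},x)$.
\end{enumerate}
This will give clause (b).
\begin{enumerate}
\item[$(*)_2$] There is a positive set $X'_n\subseteq X_n$ such that, for all
$\mu$ and all $p,p'\in\bbP_n$, the set of conditions in $\bbR_\mu$ forcing
$\dot t^\mu_{n,p,x}\le\dot t^\mu_{n,p',x}$ is the same for all $x\in X'_n$.
\end{enumerate}
[Why? Colour $x$ by the function which sends $(\mu,p,p')$ to this set of
conditions. There are at most
$(2^\kappa)^{\kappa_{n-1}}=2^{\kappa_{n-1}}<\kappa_n$ colours, and $I_n$ is
$\kappa_n$-complete.]

Hence clause (a) will hold for any $Y_n\subseteq X'_n$.

For a sequence $\bar E=\langle E^\mu\rangle_\mu\in V$ with
$E^\mu\subseteq\bbR_\mu$, put
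\[
E^H=\{r\in\bbP:(r,s)\in E^*\text{ for some }s\in H\}.
\]
There are at most $2^\kappa$ such sequences. Whenever $p\in\bbP_n$ and $E^H$
contains a condition $\le q_{n,p}$, choose one and call it $r_{p,\bar E}$. Let
$W_n$ be the union of all the sets $W(n,p,r_{p,\bar E})$.
\begin{enumerate}
\item[$(*)_3$] $W_n\in I_n$.
\end{enumerate}
[Why? By Claim~\ref{stable} it is a union of at most
$\kappa_{n-1}\cdot2^\kappa<\kappa_n$ members of $I_n$.]

Let $Y_n$ be any countably infinite subset of $X'_n\setminus W_n$.

It remains to prove (c). Let $p\in\bbP_n$ and $x\in Y_n$, and write
$q=q_{n,p}$. Suppose that $q\Vdash h_{\dot B}(j(x))<\dot\beta^*$, but that $q$
does not force $\dot t^*_{n,p,x}\le\dot\beta^*$. In $V$, define
\[
E^\mu=\{a\in\bbR_\mu: a\text{ decides }\dot\beta^\mu\text{ and forces }
\dot\beta^\mu<\dot t^\mu_{n,p,x}\}.
\]
By elementarity, $E^H$ is the set of $r\in\bbP$ which decide $\dot\beta^*$ and
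force $\dot\beta^*<\dot t^*_{n,p,x}$. By our assumption it contains a condition
$\le q$. So $r=r_{p,\bar E}$ is defined.

Let $\beta$ be the value that $r$ gives to $\dot\beta^*$. As $r\le q$, we get
$\beta<b(q,x)$ from $(*)_1$. Also
$r\Vdash h_{\dot B}(j(x))<\dot\beta^*=\check\beta$, so $b(r,x)\le\beta$ by
Definition~\ref{b}. Therefore $x\in W(n,p,r)\subseteq W_n$, contrary to the
choice of $Y_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{destroy}]
The sequence $\langle Y_n:n<\omega\rangle$ and the family of names
$\dot t^\mu_{n,p,x}$ belong to $V$, by Convention~\ref{H}. Let
$\dot f^\mu_{n,p}$ name the function
$\langle\dot t^\mu_{n,p,x}:x\in Y_n\rangle$.

By \ref{crucial}(a), we can apply Claim~\ref{best} in the extension of $V$ by
$\bbR_\mu$, to the sets $Y_n$ and the families
$\{\dot f^\mu_{n,p}:p\in\bbP_n\}$. Let $\dot A^\mu$ name the set $A$ that it
provides, and write $\dot A=\dot A^*$.

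Since $Y_n$ is countable, $j(Y_n)=j[Y_n]$. So by elementarity the following are
forced, for every $n$ and every $p\in\bbP_n$:
\begin{enumerate}
\item[$(*)_1$] $j[Y_n]\subseteq\dot A$;
\item[$(*)_2$] $\dot f^*_{n,p}$ is the function on $j[Y_n]$ which sends $j(x)$
to $\dot t^*_{n,p,x}$;
\item[$(*)_3$] if some set beats $\dot f^*_{n,p}$, then $\dot A$ beats it.
\end{enumerate}

The set $\dot A^+$ also has a uniform name, so Claim~\ref{B}(b) gives
$\Vdash\dot A^+\subseteq\dot B$. By \ref{schedule}(c), it is forced that
$h_{\dot B}(y)<h_{\dot A}(y)$ for almost all $y\in\dot A$. The sets $j[Y_n]$ are
pairwise disjoint, so the exceptions meet only finitely many of them. Hence
there are $p\in\bbP$ and $m<\omega$ such that
\begin{enumerate}
\item[$(*)_4$] $p\Vdash h_{\dot B}(j(x))<h_{\dot A}(j(x))$ for every $n\ge m$
and every $x\in Y_n$.
\end{enumerate}
Choose $n\ge m$ so large that $p\in\bbP_n$. Let $q=q_{n,p}$, and recall that
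$q\le p$.
\begin{enumerate}
\item[$(*)_5$] $q\Vdash\dot t^*_{n,p,x}\le h_{\dot A}(j(x))$ for every
$x\in Y_n$.
\end{enumerate}
[Why? Let $\dot\beta^\mu$ name $\dot h^\mu_{\dot A^\mu}(x)$. Then $\dot\beta^*$
is a uniform ordinal which names $h_{\dot A}(j(x))$. Now apply $(*)_4$ and
\ref{crucial}(c).]
\begin{enumerate}
\item[$(*)_6$] $q$ forces that $h_{\dot A}(j(x))<\dot t^*_{n,p,x}$ for almost
all $x\in Y_n$.
\end{enumerate}
[Why? By \ref{B}(a), \ref{crucial}(b) and $(*)_2$, the condition $q$ forces that
$\dot B$ beats $\dot f^*_{n,p}$. Now apply $(*)_3$.]

As $Y_n$ is infinite, $(*)_5$ and $(*)_6$ contradict each other.
\end{proof}

\begin{remark}
If $\kappa$ is supercompact and the $\kappa_n$ are measurable, then
Hypothesis~\ref{hyp} already holds: let $\cD_n$ be a measure on $\kappa_n$ and
$I_n$ its dual ideal. So a forcing of size $\kappa$ is enough to get a set on
which TWO has no winning $k$-tactic. The further collapses in \S4 serve only
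to make this set have size $\aleph_\omega$.
\end{remark}

\section{The failure at $\aleph_\omega$ is sharp}

\begin{claim}\label{prepare}
Assume that $\kappa$ is supercompact and that there are infinitely many
measurable cardinals above it. Then in some forcing extension
Hypothesis~\ref{hyp} holds with $\lambda=\kappa^{+\omega}$.
\end{claim}

\begin{proof}
Let $\kappa_0<\kappa_1<\cdots$ be measurable cardinals above
$\kappa=\kappa_{-1}$. By the L\'evy--Solovay theorem, a measurable cardinal
remains measurable after forcing of smaller size. So by Fact~\ref{laver} we may
assume that the supercompactness of $\kappa$ is preserved by $\kappa$-directed
closed forcing.

Force with the full support iteration of length $\omega$ whose step $n$ is
$\Col(\kappa_{n-1}^+,{<}\kappa_n)$, as computed after the earlier steps.

The earlier steps form a forcing of size less than $\kappa_n$, so $\kappa_n$ is
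measurable just before step $n$. Just after step $n$ we have
\[
2^{\kappa_{n-1}}=\kappa_{n-1}^+,\qquad \kappa_n=\kappa_{n-1}^{++},
\]
and by Fact~\ref{ideal} there is a $\kappa_{n-1}$-closed pair on $\kappa_n$. The
rest of the iteration is $\kappa_n^+$-closed. It adds no $\kappa_n$-sequences,
so it preserves these facts. This gives \ref{hyp}(a),(b), and
$\lambda=\kappa^{+\omega}$.

The whole iteration is $\kappa$-directed closed. So $\kappa$ remains
supercompact, which gives \ref{hyp}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Pass to the extension given by Claim~\ref{prepare}. Take $\mu$ and a condition
as in Theorem~\ref{destroy}, and force with $\bbR_\mu$ below that condition.

This forcing makes $\mu$ countable and gives $\kappa$ the cardinality of
$(\mu^+)^V$, so afterwards $|\kappa|\le\aleph_1$. It has size $\kappa$, so it
preserves all larger cardinals. Hence $\lambda=\kappa^{+\omega}$ becomes
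$\aleph_\omega$, and there is no schedule on $\aleph_\omega$.

By Claim~\ref{convert}, TWO has no winning strategy of bounded memory on
$\aleph_\omega$. Such a strategy on a larger set would give one on a subset of
size $\aleph_\omega$, by intersecting her answers with that subset.
\end{proof}

\begin{conclusion}
Assume that the large cardinal hypothesis of Theorem~\ref{main} is consistent.
Then each of the following is consistent with ZFC:
\begin{enumerate}
\item[(a)] TWO has a winning $2$-tactic on every infinite set;
\item[(b)] TWO has a winning $2$-tactic on every infinite set of size below
$\aleph_\omega$, and has no winning strategy of bounded memory on any other
infinite set.
\end{enumerate}
\end{conclusion}

\begin{proof}
By Fact~\ref{kosz} and Theorem~\ref{main}.
\end{proof}

\begin{remark}
By Fact~\ref{kosz}(1), there is no coherent family on $\aleph_\omega$ in our
model. We claim no priority for this weaker statement.
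\end{remark}

Finally, Theorem~\ref{main} becomes false if the finite set of states is
replaced by a counter. Results of this kind appear in \cite{CD18}; we include
the short proof for comparison.

\begin{claim}\label{counter}
In ZFC, TWO has a winning strategy on $\omega_\omega$ which uses only the last
two moves of ONE and the number of the round.
\end{claim}

\begin{proof}
By Fact~\ref{kosz}(2), fix a coherent family $\langle f^n_A\rangle_A$ on each
$\omega_n$. Write $g^n_i=f^n_{O_i\cap\omega_n}$. In round $i\ge1$, TWO plays
\[
T_i=\bigcup_{n\le i}\bigl\{x\in O_{i-1}\cap\omega_n:\
g^n_{i-1}(x)\le i\ \text{ or }\ g^n_{i-1}(x)\ne g^n_i(x)\bigr\}.
\]
This is a finite set, and it depends only on $i$, $O_{i-1}$ and $O_i$.

Suppose that some $x\in O_l\cap\omega_n$ is never paid. Then for all
$i>\max(l,n)$ we have $g^n_i(x)=g^n_{i-1}(x)>i$. So a single natural number
exceeds every such $i$, which is impossible.
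\end{proof}

\begin{question}
1) Is it consistent that, on some set, TWO has no winning strategy which uses
only the last two moves of ONE and the number of the round?

\noindent
2) What is the consistency strength of the non-existence of a schedule on
$\aleph_\omega$? Does this non-existence follow from
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$?
\end{question}

\end{document}
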